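# Reflexive surgery to a handlebody and the lower central series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa and Shimokawa showed that a compact connected 3-submanifold $M\subset S^3$ with connected boundary becomes a handlebody after surgery on a null-homologous link in $M$, while $S^3$ remains $S^3$. We determine how deep in the lower central series of $\pi_1M$ the individual components can always be placed. For arbitrary embeddings the answer is exactly the second term. When the exterior of $M$ is a handlebody it is exactly the fourth term, and in genus $g$ the $g$-th term can also be reached. The intersection of all terms can be reached if and only if $M$ has a completely disjoint spanning surface system, which corrects the second half of the Ozawa–Shimokawa theorem. We also prove a conjecture of Levine on the Lagrangian filtration.

## 1. Introduction

Manifolds are compact and oriented. Let $M\subset S^3$ be a connected 3-submanifold with connected boundary $\Sigma$ of genus $g$, and let $E$ be the closure of $S^3\setminus M$. A *completely disjoint spanning surface system* consists of $g$ disjoint properly embedded orientable surfaces in $M$, each with one boundary curve, such that the $g$ curves together do not separate $\Sigma$.

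### Previous results

The main theorem of Ozawa and Shimokawa [OS], as stated in the arXiv version, has two parts.

1. There is a link $L\subset M$ with total class $[L]=0\in H_1(M)$ such that some $1/\mathbb Z$-surgery on $L$ turns $M$ into a handlebody and $S^3$ into $S^3$.
2. Every component of such an $L$ can be taken null-homologous in $M$ if and only if $M$ has a completely disjoint spanning surface system.

Part 1 refines Fox's re-embedding theorem [F]. Ozawa [Oz] later showed that the surgery cannot always be replaced by successive twists along unknots.

When the ambient manifold is allowed to change, surgery on null-homologous curves is well understood through Matveev [Mat] and Cochran–Gerges–Orr [CGO]. The latter also study surgery on curves in a given term of the lower central series, and [Mas] surveys this subject. These results do not control the ambient $S^3$.

### New results

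Write $\gamma_1G=G$, $\gamma_{k+1}G=[G,\gamma_kG]$ and $\gamma_\omega G=\bigcap_k\gamma_kG$. For $2\le k\le\omega$, a link in $M$ has *depth $k$* if each component lies in $\gamma_k\pi_1M$. Thus depth 2 means that each component is null-homologous.

A **$k$-link for $M$** is a link $L\subset\operatorname{int}M$ of depth $k$, with surgery coefficients $\pm1$, such that:

- surgery on $L$ turns $M$ into a handlebody and $S^3$ into $S^3$;
- $L$ is a boundary link in $M$, meaning that its components bound pairwise disjoint orientable surfaces in $M$.

**Theorem A (arbitrary embeddings).**

1. Every $M\subset S^3$ has a 2-link.
2. There is an $M\subset S^3$ of genus 4 such that no Dehn surgery on a link of depth 3 turns $M$ into a handlebody and $S^3$ into $S^3$.

**Theorem B (handlebody exteriors).**

1. If $E$ is a handlebody, then $M$ has a $k$-link with $k=\max(4,g)$.
2. There is an $M$ of genus 2, with $E$ a handlebody, such that no Dehn surgery on a link of depth 5 turns $M$ into a handlebody.

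By Fox's theorem, B(1) applies to every $M$ after a re-embedding. I do not determine the optimal depth in B(1) for each fixed $g\ge3$.

**Theorem C.** For any $M\subset S^3$ the following are equivalent.

1. $M$ has a completely disjoint spanning surface system.
2. $M$ has an $\omega$-link.
3. Some Dehn surgery on a link of depth $\omega$ turns $M$ into a handlebody.

Theorem A(1) strengthens part 1 of the Ozawa–Shimokawa theorem, and Theorem C strengthens the passage from surfaces to links in part 2.

**The other implication of part 2 is false as stated.** The required link always exists by A(1), but the surface system does not exist in Lambert's example [La], or in the example of B(2). The argument in [OS] tubes meridian discs along $L$, and the resulting surfaces need not be disjoint. Theorem C is the corrected equivalence.

The main input for B(1) concerns Levine's homomorphisms $\mu_n\colon\mathcal F_n\to D_n$ on the Lagrangian filtration of the mapping class group. They are defined in §4. Let $\mathcal H$ be the group of mapping classes that extend over the opposite handlebody of the standard splitting of $S^3$. For $n<g$, Levine [L1] proved that $\mu_n(\mathcal H\cap\mathcal F_n)$ contains $2D_n$, and equals $D_n$ if $n$ is odd. He conjectured equality for all $n<g$.

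**Theorem D.** $\mu_n(\mathcal H\cap\mathcal F_n)=D_n$ for $1\le n\le\max(5,2g-3)$.

## 2. Surgery lemmas

A *homology handlebody* is a connected 3-manifold $M$ with connected boundary $\Sigma$ of genus $g$ and $H_1(M)\cong\mathbb Z^g$. Then $H_2(M)=0$ and $H_1(\Sigma)\to H_1(M)$ is onto. The submanifolds of §1 are examples.

Put $G=\pi_1M$, and let $F$ be free of rank $g$. By Stallings' theorem [S], any homomorphism $F\to G$ that is an isomorphism on $H_1$ induces isomorphisms $F/\gamma_kF\cong G/\gamma_kG$ for all finite $k$. These quotients are Hopfian, and $\pi_1\Sigma$ surjects onto each of them.

Results of surgery are always identified relative to the boundary. Lemmas 1–3 adapt arguments of [Mat, CGO]. Lemmas 4 and 5 have analogues for homology cylinders in [KM].

**Lemma 1.** Let $M,M'$ be homology handlebodies, with $M'$ obtained by Dehn surgery on a link of depth $k\le\omega$ in $M$. Let $X$ be the link exterior. A loop in $X$ lies in $\gamma_k\pi_1M$ if and only if it lies in $\gamma_k\pi_1M'$.

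*Proof.* It suffices to treat finite $k$. The surjection $\pi_1X\to\pi_1M/\gamma_k$ kills the peripheral subgroups of the link. It therefore induces a surjection $\pi_1M'/\gamma_k\to\pi_1M/\gamma_k$. The two groups are isomorphic and Hopfian, so this map is an isomorphism. ∎

**Lemma 2.** If the surgery in Lemma 1 is integral, then $M'$ is also obtained by $\pm1$-surgery on a boundary link of depth $k$ in $M$.

*Proof.* The components are null-homologous, so they have a linking matrix $\Lambda$, and $H_1(M')\cong H_1(M)\oplus\operatorname{coker}\Lambda$. Hence $\Lambda$ is unimodular. Add two split unknots with framings $+1$ and $-1$. The form is now odd and indefinite, so handle slides diagonalize it. Handle slides preserve depth.

By Lemma 1 we obtain homology handlebodies $M=M_0,\dots,M_r=M'$, where $M_{j+1}$ arises by $\pm1$-surgery on a knot $K_{j+1}$ of depth $k$ in $M_j$.

Suppose inductively that $M_j$ is obtained from $M$ by $\pm1$-surgery on a boundary link of depth $k$. Let $U_1,\dots,U_j$ be disjoint regular neighbourhoods of its Seifert surfaces. Each surgery curve is parallel to a curve in $\partial U_i$, and the surgery amounts to a Dehn twist on that curve. So each $U_i$ is still a handlebody after surgery.

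These handlebodies and a Seifert surface for $K_{j+1}$ all have one-dimensional spines. We can therefore isotope the surface off the handlebodies in $M_j$. It then lies in $M\setminus\bigcup U_i$, and its boundary has depth $k$ in $M$ by Lemma 1. This completes the induction. ∎

**Lemma 3.** Let $M,M'$ be connected 3-manifolds with common connected boundary $\Sigma$. Let $\varphi\colon\pi_1M\to Q$ and $\varphi'\colon\pi_1M'\to Q$ be surjections that agree on $\pi_1\Sigma$. Suppose that $M\cup_\Sigma-M'$ represents zero in $H_3(Q)$. Then $M'$ is obtained from $M$ by integral surgery on a link with components in $\ker\varphi$.

*Proof.* Since $\Omega_3(BQ)=H_3(Q)$, there is a connected cobordism $Z$ over $BQ$ from $M$ to $M'$, relative to the boundary. Choose a handle decomposition with no 0- or 4-handles.

Since $\varphi$ is onto, the core of each 1-handle can be closed up near $M$ to a circle that is trivial in $Q$. Surgery on this circle replaces the 1-handle by a 2-handle. It leaves $\partial Z$ unchanged, and the map to $BQ$ extends. Remove the 3-handles in the same way from the other end, using $\varphi'$. Only 2-handles remain, and their attaching circles are trivial in $Q$. ∎

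We shall use the following formula twice. Let $V$ be a handlebody, with the basis $x_1,\dots,x_g$ of $F=\pi_1V$ dual to meridian discs $\Delta_1,\dots,\Delta_g$. Let $\lambda\in\gamma_kF$ and $Q=F/\gamma_kF$. In the $Q$-cover, $\lambda$ lifts to a closed loop $\tilde\lambda$. The Fox derivative $\partial\lambda/\partial x_i$ counts the intersections of $\tilde\lambda$ with the lifts of $\Delta_i$. Hence
$$\sum_{q\in Q}(\tilde\Delta_i\cdot q\tilde\lambda)\,q=\overline{\partial\lambda/\partial x_i}\ \in I^{k-1}\subset\mathbb Z[Q].\tag{1}$$
Here the bar sends $q$ to $q^{-1}$, and $I$ is the augmentation ideal. The membership holds because $\lambda-1$ lies in the $k$-th power of the augmentation ideal of $\mathbb Z[F]$.

**Lemma 4.** Suppose that Dehn surgery on a link of finite depth $k$ turns a homology handlebody $M$ into a handlebody $V$. Then the maps from $\pi_1\Sigma$ to $\pi_1M/\gamma_{2k-1}$ and to $\pi_1V/\gamma_{2k-1}$ have the same kernel.

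*Proof.* Lemma 1 identifies $Q=F/\gamma_kF$ with $G/\gamma_kG$. It also shows that the cores $\lambda_j\subset V$ of the surgery tori lie in $\gamma_kF$. Their meridians $m_j$ are peripheral in the link exterior $X$, so they lie in $\gamma_kG$.

The punctured disc $\Delta_i\cap X$ expresses $\partial\Delta_i$ as a product of conjugates of the $m_j^{\pm1}$, one for each intersection with a core. For fixed $j$, the signed sum in $\mathbb Z[Q]$ of the conjugating elements is the left side of (1) for $\lambda_j$.

The group $\gamma_kG/\gamma_{2k}G$ is a $\mathbb Z[Q]$-module under conjugation. In this module,
$$[\partial\Delta_i]=\pm\sum_j\overline{\partial\lambda_j/\partial x_i}\cdot[m_j]\ \in\ I^{k-1}\cdot(\gamma_kG/\gamma_{2k}G)\subset\gamma_{2k-1}G/\gamma_{2k}G.$$
Thus $\pi_1\Sigma\to G/\gamma_{2k-1}G$ induces a surjection $F/\gamma_{2k-1}F\to G/\gamma_{2k-1}G$. It is an isomorphism by the Hopf property. ∎

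## 3. Proof of Theorem A(1)

Call an integral surgery in $M\subset S^3$ *admissible* if its components are null-homologous in $M$ and it turns $S^3$ into $S^3$. By Lemma 1, a sequence of admissible surgeries is an admissible surgery. Call $M$ *good* if some admissible surgery turns it into a handlebody. By Lemma 2, it suffices to prove that every $M$ is good.

For a proper arc $\alpha$ in a 3-manifold $N$, write $N_\alpha$ for its exterior. The kernel of $H_1(N_\alpha)\to H_1(N)$ is generated by the meridian of $\alpha$. Passing strands through $\alpha$ therefore gives:

$(\ast)$ A link with null-homologous components in $N$ is isotopic in $N$ to a link with null-homologous components in $N_\alpha$.

**Arc exchange lemma.** Let $N\subset S^3$ be connected with two boundary components, and let $\alpha,\alpha'$ be arcs joining them. If $N_{\alpha'}$ is good, then so is $N_\alpha$.

*Proof.* Take an admissible surgery that makes $N_{\alpha'}$ a handlebody. By $(\ast)$, its link can be isotoped in $N$ so that the surgery is admissible for $N_\alpha$. After performing it, we may assume that $V=N_{\alpha'}$ is a handlebody.

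By Mayer–Vietoris, $H_1(\partial N)\to H_1(N)$ is onto. By dragging the ends of $\alpha'$ along $\partial N$, we can therefore arrange that $\alpha$ and $\alpha'$ meet exactly in their endpoints and form a null-homologous circle in $N$.

The meridians of both arcs bound subsurfaces of $\partial N$. Hence
$$H_1(N_\alpha)\cong H_1(N)\cong H_1(V)\cong\mathbb Z^g.$$
Choose a smooth map $\varphi$ from $N$ to the $g$-torus that induces an isomorphism on $H_1$. We may take it constant on a regular neighbourhood $U$ of $\alpha\cup\alpha'$.

Choose tubes about the two arcs inside $U$, with the same end discs. Identify them by a homeomorphism fixing those discs. This identifies the exteriors of $N_\alpha$ and $V$ in $S^3$. So $N_\alpha$ and $V$ have a common boundary $\Sigma$, and replacing $N_\alpha$ by $V$ returns $S^3$.

The two restrictions of $\varphi$ agree on $\Sigma$. The pullback of any 3-form has the same integral over $N_\alpha$ and over $V$, namely its integral over $N$. Thus $N_\alpha\cup_\Sigma-V$ represents zero in the torsion-free group $H_3(\mathbb Z^g)$. Lemma 3 gives an admissible surgery from $N_\alpha$ to $V$. ∎

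We now induct on $g$. For $g=0$, $M$ is a ball. For $g>0$ there are three cases.

*Case 1: $\Sigma$ compresses in $M$.* Cutting along a compressing disc gives one or two pieces, each with connected boundary of smaller genus. Apply the inductive hypothesis to the first piece. If there is a second piece, apply it to that piece as it lies in the new $S^3$. Restoring the 1-handle gives a handlebody.

*Case 2: $E$ contains a disc with nonseparating boundary.* Adding the corresponding 2-handle to $M$ gives $N\subset S^3$ of genus $g-1$, with $M=N_\alpha$. By induction and $(\ast)$, we may assume that $N$ is a handlebody.

Since $\pi_1\partial N\to\pi_1N$ is onto, $\alpha$ is homotopic relative to its endpoints to a boundary-parallel arc. The homotopy can be realized by isotopies and crossing changes of $\alpha$ with itself. Each crossing change is a $\pm1$-surgery on the boundary of a small disc that meets $\alpha$ twice with opposite signs. These surgeries are admissible, and the exterior of a boundary-parallel arc in $N$ is a handlebody.

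*Case 3: neither case applies.* Compressing $E$ repeatedly expresses it as disjoint submanifolds $E_1,\dots,E_r$ joined by 1-handles in the pattern of a tree. Each $\partial E_i$ is connected, has positive genus, and is incompressible in $E_i$.

Let $P$ be the exterior of $\bigcup E_i$. The surface $\partial P$ has a compressing disc $\Delta$ in $S^3$, and this disc must lie in $P$. Number the pieces so that $\partial\Delta\subset\partial E_1$. After sliding 1-handles, $M$ is the exterior in $P$ of arcs $\alpha_2,\dots,\alpha_r$, where $\alpha_i$ joins $E_1$ to $E_i$.

Every component of $P\setminus\Delta$ meets $\partial E_1$. So there are arcs $\alpha_i'$ from $E_1$ to $E_i$ that miss $\Delta$, one another, and all the $\alpha_j$. Their exterior in $P$ has genus $g$ and compressible boundary, so it is good by Case 1. Replace the $\alpha_i'$ by the $\alpha_i$ one at a time. The arc exchange lemma applies at each step, so $M$ is good. ∎

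## 4. Proof of Theorem D

### 4.1. Definitions

Let $S^3=V_0\cup_\Sigma E$ be the standard Heegaard splitting of genus $g$. Mapping classes fix a disc in $\Sigma$, and $\pi$ is the fundamental group of its complement. Choose a standard basis $a_i,b_i$ of $\pi$, with $a_i$ bounding a disc in $V_0$ and $b_i$ bounding a disc in $E$. Let $p\colon\pi\to F=\pi_1V_0$ send $a_i\mapsto1$ and $b_i\mapsto x_i$.

Let $\mathcal H$ be the group of mapping classes that extend over $E$. It contains the Dehn twist $T_c$ whenever $c$ bounds a disc in $E$. This applies to any curve bounding a one-holed torus that contains some $b_i$, such as the standard curve $\zeta_i$ representing $[a_i,b_i]$.

Twists on the $b_i$ and their band sums show that $\mathcal H$ realizes every transformation of $H_1(\Sigma)$ of the form
$$a_i\mapsto a_i+\sum_js_{ij}b_j,\qquad b_i\mapsto b_i,\qquad s_{ij}=s_{ji}\in\mathbb Z.\tag{2}$$

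Let $H$ be free abelian on the *letters* $x_1,\dots,x_g$. We identify $H$ with the span of the $b_i$ in $H_1(\Sigma)$. Let $\mathfrak L=\bigoplus\mathfrak L_n$ be the free Lie ring on $H$, and put
$$D_n=\ker\big([\ ,\ ]\colon H\otimes\mathfrak L_{n+1}\to\mathfrak L_{n+2}\big).$$

Let $G$ be the group of a homology handlebody of genus $g$. Let $\rho\colon\pi\to G$ kill $\prod[a_i,b_i]$ and send the $b_i$ to a basis of $H_1(G)$. This basis identifies $\gamma_nG/\gamma_{n+1}G$ with $\mathfrak L_n$. Say that $\rho$ has *level $n$* if all $\rho(a_i)$ lie in $\gamma_{n+1}G$. In that case put
$$\mu_n(\rho)=\sum_ix_i\otimes[\rho(a_i)]\in H\otimes\mathfrak L_{n+1}.$$
The surface relation shows that $\mu_n(\rho)\in D_n$. It vanishes exactly when $\rho$ has level $n+1$.

Levine's subgroup $\mathcal F_n$ consists of the mapping classes $f$ that fix the homology classes of the $a_i$ and for which $pf$ has level $n$. Put $\mu_n(f)=\mu_n(pf)$. If $\rho$ has level $n$ and $f\in\mathcal F_n$, then $\rho f$ has level $n$ and
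$$\mu_n(\rho f)=\mu_n(\rho)+\mu_n(f).\tag{3}$$
To see this, write $f(a_i)$ as the word $pf(a_i)$ in the $b$'s, times a product of conjugates of the $a_j^{\pm1}$ with exponent sums $\delta_{ij}$. Each $\rho(a_j)$ is central modulo $\gamma_{n+2}G$. Also $\rho f(b_i)\equiv\rho(b_i)$ modulo $\gamma_2G$, because $f$ is symplectic. Formula (3) follows.

Put $R_n=\mu_n(\mathcal H\cap\mathcal F_n)$, a subgroup of $D_n$. Handle flips, swaps and slides extend over both handlebodies and induce all of $GL(H)$; see [P]. Conjugating by them shows that $R_n$ is $GL(H)$-invariant.

### 4.2. Trees and Dehn twists

The tensor algebra on $H$ acts on $\mathfrak L$ by $x\cdot v=[x,v]$. Let the bar denote its anti-automorphism with $\bar x=-x$ for $x\in H$. Write $u\in\mathfrak L$ in the tensor algebra as $u=\sum_iu_ix_i$, and define
$$s(u)=\sum_ix_i\otimes(\bar u_i\cdot u),\qquad \langle u,v\rangle=\sum_ix_i\otimes(\bar u_i\cdot v+\bar v_i\cdot u).$$

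For Lie monomials $u,v$, we call $\langle u,v\rangle$ a *tree*. It is the image under Levine's map $\eta$ of the labelled tree obtained by joining the roots of $u$ and $v$. A tree of degree $n$ has $n+2$ leaves. We have
$$\langle[w,u],v\rangle=-\langle u,[w,v]\rangle,\qquad s(u+v)=s(u)+s(v)+\langle u,v\rangle,\qquad\langle u,u\rangle=2s(u).$$

We use the following theorem of Levine [L2]: *$D_n$ is generated by the trees of degree $n$ together with, when $n=2j$, the elements $s(u)$ for $u\in\mathfrak L_{j+1}$.*

**Lemma 5.** Let $c$ be a simple closed curve with $p(c)\in\gamma_{j+1}F$, $j\ge1$, and let $u\in\mathfrak L_{j+1}$ be its class. Then $T_c\in\mathcal F_{2j}$ and $\mu_{2j}(T_c)=\pm s(u)$.

*Proof.* The homology class of $c$ lies in the span of the $a_i$, so $T_c$ fixes their homology classes. The twist inserts a copy of $c^{\pm1}$ at each point of $a_i\cap c$. Since $p(a_i)=1$, formula (1) gives
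$$[pT_c(a_i)]=\pm\overline{\partial p(c)/\partial x_i}\cdot[p(c)]\quad\text{in }\gamma_{j+1}F/\gamma_{2j+2}F,$$
with a sign independent of $i$. The Magnus expansion of the Fox derivative is $u_i$ plus terms of degree greater than $j$. So $pT_c(a_i)$ lies in $\gamma_{2j+1}F$ and has class $\pm\bar u_i\cdot u$. ∎

### 4.3. Realizing trees when $g\ge3$

We extend Levine's bracket method. Let $\tau_n$ be the Johnson homomorphism on the $n$-th term $\mathcal J_n$ of the Johnson filtration. It takes values in the analogue of $D_n$ built on $H_1(\Sigma)$. We use these standard facts from [L1] and [Mo].

- The $\tau_n$ form an equivariant graded Lie homomorphism.
- $\mathcal J_n\subset\mathcal F_n$, and on $\mathcal J_n$ the map $\mu_n$ is, up to sign, $\tau_n$ followed by $a_i\mapsto0$.
- $\tau_1(\mathcal H\cap\mathcal J_1)$ contains all $b_i\wedge b_j\wedge b_l$ and all $a_i\wedge b_j\wedge b_l$.
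- $\tau_2(T_{\zeta_i})=\pm s([a_i,b_i])$.
- If an element of degree one acts as the derivation $\delta$, then its bracket with $\langle u,v\rangle$ is, up to sign, $\delta\langle u,v\rangle:=\langle\delta u,v\rangle+\langle u,\delta v\rangle$.

Put $Y_n=\tau_n(\mathcal H\cap\mathcal J_n)\cap D_n$. This is a $GL(H)$-invariant subgroup of $R_n$, and $Y_1$ contains all trees of degree one. Bracketing with $a_i\wedge b_j\wedge b_l$ gives
$$\delta Y_n\subset Y_{n+1}\tag{4}$$
whenever the derivation $\delta$ sends one letter to a bracket of two letters and kills the other letters.

Call a tree *thin* if some letter occurs in it at most once.

**Lemma 6.** Every thin tree of degree $n\ge1$ lies in $Y_n$.

*Proof.* We induct on $n$, so let $n\ge2$.

Suppose that a letter $z$ does not occur. Choosing two leaves with a common neighbour, write the tree as $\langle[y,y'],v\rangle$ with $y,y'$ letters. This equals $\delta\langle z,v\rangle$, where $\delta z=[y,y']$.

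Suppose that $z$ occurs once. Then the tree is $\langle z,u\rangle$ with $u$ not involving $z$. By the Jacobi identity, $u$ is a combination of terms $[y,v]$ with $y$ a letter. We have $\langle z,[y,v]\rangle=\langle[z,y],v\rangle=\delta\langle z,v\rangle$, where $\delta z=[z,y]$.

In both cases $\langle z,v\rangle$ is thin of degree $n-1$, and (4) applies. ∎

**Lemma 7.** Every tree of degree $1\le n\le\max(5,2g-3)$ lies in $Y_n$.

*Proof.* If $n\le2g-3$, there are fewer than $2g$ leaves, so the tree is thin. The remaining cases have $g=3$, and either $n=4$ with letter multiplicities $(2,2,2)$, or $n=5$ with multiplicities $(3,2,2)$.

Call the letters $x,y,z$, with $z$ occurring twice. Such a tree is an integral combination of elements
$$C(w)=\langle z,w\cdot z\rangle,$$
where $w$ is a word of length $n$ in $x,y$. Reversing $w$ multiplies $C(w)$ by $(-1)^n$.

For $e\in\{x,y\}$, the derivation $\delta z=[e,z]$ gives $\delta C(w)=C(we)-C(ew)$. So if $Y_{n-1}$ contains all trees of degree $n-1$, then for words of length $n$ the class of $C(w)$ modulo $Y_n$ is invariant under cyclic rotation.

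*Degree 4.* All trees of degree 3 are thin, so rotation invariance holds. Take $x=b_1$ and $t=b_1\wedge b_2\wedge b_3$. As a derivation, $t$ sends $a_1$ to $\pm[y,z]$ and kills $H$. Bracketing $\tau_2(T_{\zeta_1})=\pm\frac12\langle[a_1,x],[a_1,x]\rangle$ twice with $t$ therefore gives
$$\pm\langle[x,[y,z]],[x,[y,z]]\rangle=\pm C(yxxy).$$
Since $T_{\zeta_1}\in\mathcal H$, this lies in $Y_4$. Hence $C(w)\in Y_4$ for every rotation $w$ of $xxyy$.

Next apply the substitution $x\mapsto x+y$ to the thin tree $C(xxxy)$. Modulo thin trees, the result is
$$C(yxxy)+C(xyxy)+C(xxyy).$$
Hence $C(xyxy)\in Y_4$. Every word with two $x$'s and two $y$'s is a rotation of $xxyy$ or $xyxy$.

*Degree 5.* Rotation invariance now holds in this degree. We may assume that $x$ occurs three times. Every word with three $x$'s and two $y$'s is a rotation of one of the palindromes $yxxxy$ and $xyxyx$. For these, $C(w)=-C(w)$. Since $D_5$ is torsion-free, $C(w)=0$. ∎

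### 4.4. Realizing $s(u)$ when $g\ge3$

Let $n=2j\le\max(5,2g-3)$, so that $j\le g-1$. By Lemma 7, the set
$$U=\{u\in\mathfrak L_{j+1}:s(u)\in R_{2j}\}$$
is a $GL(H)$-invariant subgroup of $\mathfrak L_{j+1}$.

Let $w$ be a Lie monomial of degree $j$. It omits some letter $z=x_i$. There is an $f\in\mathcal H$ such that $pf(a_i)\in\gamma_jF$ has class $w$ and $pf(b_i)$ has class $z$. For $j=1$ this follows from (2). For $j\ge2$, use Lemma 6 to choose $f$ with $\mu_{j-1}(f)=\langle z,w\rangle$.

The curve $c=f(\zeta_i)$ bounds a disc in $E$, and $p(c)$ has class $[w,z]$. By Lemma 5, $[w,z]\in U$. For any other letter $y$, the substitution $z\mapsto z+y$ fixes $w$, so $[w,y]\in U$ as well.

These brackets generate $\mathfrak L_{j+1}$. Levine's generation theorem now gives Theorem D for $g\ge3$.

### 4.5. Genus at most two

For $g\le1$ all the $D_n$ vanish. Let $g=2$, and put $x=x_1$, $y=x_2$. By Witt's formula, the ranks of $\mathfrak L_1,\dots,\mathfrak L_9$ are
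$$2,\ 1,\ 2,\ 3,\ 6,\ 9,\ 18,\ 30,\ 56.$$
The bracket map is onto and $D_n$ is free abelian. Therefore
$$D_1=D_3=D_5=0,\qquad\operatorname{rank}D_7=4.\tag{5}$$

The group $D_2$ is generated by $s([x,y])$. Let $f$ be the twist on a band sum of $b_1$ and $b_2$ that is disjoint from $b_1$, and put $c=f(\zeta_1)$. Then $c$ bounds a one-holed torus containing $b_1$, and $p(c)$ has class $\pm[x,y]$. So $T_c\in\mathcal H$, and Lemma 5 gives
$$\mu_2(T_c)=\pm s([x,y])=\pm\big(x\otimes[y,[x,y]]-y\otimes[x,[x,y]]\big).$$
Thus $R_2=D_2$.

This formula also shows that the curve $c'=T_c(a_2)$ has class $\pm u$, where $u=[x,[x,y]]$. Consider
$$h=T_{c'}T_{a_2}^{-1}=T_c\,T_{c''}^{-1},\qquad\text{where }c''=T_{a_2}(c).$$
Since $a_2$ misses $b_1$, the curve $c''$ also bounds a one-holed torus containing $b_1$. Hence $h\in\mathcal H$. Since $pT_{a_2}=p$, Lemma 5 gives $\mu_4(h)=\pm s(u)$.

Put $v=[y,[x,y]]$. By $GL(H)$-invariance, $R_4$ contains $s(u)$, $s(v)$ and $s(u+v)$. Every tree of degree 4 is a combination of elements $\langle e,w\cdot e'\rangle$, with $e,e'$ letters and $w$ a word of length 4. Moving two letters across the pairing puts these in the span of $\langle\mathfrak L_3,\mathfrak L_3\rangle$. Since $u,v$ is a basis of $\mathfrak L_3$, the three elements above generate $D_4$. This proves Theorem D. ∎

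## 5. Proofs of Theorems B(1) and C

We use the following theorem of Igusa and Orr [IO]: *for a finitely generated free group $F$ and $k\ge2$, the map*
$$H_3(F/\gamma_{2k-1}F)\to H_3(F/\gamma_kF)$$
*is zero.* For its use in surgery on closed manifolds, see [CGO, Mas].

**Proof of B(1).** Identify the handlebody $E$ abstractly with the one in §4.1. Let $\rho\colon\pi\to G=\pi_1M$ be induced by inclusion.

By Mayer–Vietoris, the kernel of $H_1(\Sigma)\to H_1(M)$ is a Lagrangian complement to the span of the $b_i$. It is therefore spanned by elements $a_i+\sum_js_{ij}b_j$ with $(s_{ij})$ symmetric. By (2), $\rho f$ has level 1 for some $f\in\mathcal H$.

Put $k=\max(4,g)$, so that $2k-3=\max(5,2g-3)$. Using Theorem D and (3), cancel $\mu_1,\dots,\mu_{2k-3}$ in turn. This gives $f\in\mathcal H$ with $\rho f(a_i)\in\gamma_{2k-1}G$ for all $i$.

Let $V$ be the handlebody with boundary $\Sigma$ and meridians $f(a_i)$. Since $f$ extends over $E$, we have $V\cup_\Sigma E\cong S^3$.

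The surjection $\pi_1\Sigma\to G/\gamma_{2k-1}G$ factors through $\pi_1V$. So $M\cup_\Sigma-V$ defines a class in $H_3(G/\gamma_{2k-1}G)$. Its image in $H_3(G/\gamma_kG)$ vanishes by the Igusa–Orr theorem. By Lemmas 3 and 2, $V$ is obtained from $M$ by $\pm1$-surgery on a boundary link of depth $k$. This is a $k$-link. ∎

**Proof of C.** $(1)\Rightarrow(2)$. Let $V$ be the handlebody whose meridians are the boundary curves of the surface system. The Pontryagin–Thom construction maps $M$ to a wedge of $g$ circles. It gives a homomorphism $\varphi\colon G\to F=\pi_1V$ extending $\pi_1\Sigma\to F$.

The map $\varphi$ is onto, so it is an isomorphism on $H_1$ and on all lower central quotients. Hence $\ker\varphi\subset\gamma_\omega G$. Since $H_3(F)=0$, Lemmas 3 and 2 give a $\pm1$-framed boundary link of depth $\omega$ that turns $M$ into $V$.

As in [OS], the trivial group $\pi_1(M\cup E)$ surjects onto $\pi_1(V\cup E)$. So $V\cup E\cong S^3$ by the Poincaré conjecture, proved by Perelman.

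$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. Let $V$ be the resulting handlebody and $X$ the link exterior. By Lemma 1, the peripheral subgroups of the link map into $\gamma_\omega\pi_1V=1$. Since $V$ is aspherical, the inclusion $X\subset V$ extends to a map $M\to V$ that is the identity on $\Sigma$. Take transverse preimages of a meridian disc system and discard closed components. This is a completely disjoint spanning surface system. ∎

## 6. Sharpness

### Proof of B(2)

Every nonzero element of $D_n$ is the first nonvanishing Milnor invariant of a string link [Or, HL]. By (5), there is a two-strand string link whose exterior $M\subset D^2\times I\subset S^3$ has a longitude
$$\ell\in\gamma_8G\setminus\gamma_9G.$$
The longitude is a nonseparating simple closed curve on the genus two surface $\Sigma$. The exterior $E$ is a ball with two 1-handles attached.

Suppose that surgery on a link of depth 5 turns $M$ into a handlebody $V$. The hyperelliptic involution $\iota$ of $\Sigma$ sends every nonseparating simple closed curve to its inverse, up to isotopy. It therefore preserves the kernel of $\pi_1\Sigma\to\pi_1V$. By Lemma 4, it induces an automorphism of $G/\gamma_9G$.

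This automorphism is $-1$ on the abelianization, so it is $(-1)^8=1$ on $\gamma_8G/\gamma_9G$. But it sends $[\ell]$ to $-[\ell]$. Since $\gamma_8G/\gamma_9G$ is torsion-free, $[\ell]=0$, a contradiction. ∎

### Proof of A(2)

**The example.** Let $W_1,W_2$ be tubular neighbourhoods of the components of the Hopf link. Their exterior is $T^2\times I$. By Myers [My], every compact connected 3-manifold with nonempty boundary and no boundary spheres contains a proper arc whose exterior has incompressible boundary. Choose such an arc in $W_i$. Let $h_i$ be its tubular neighbourhood, and let $E_i$ be its exterior in $W_i$.

The exterior of $E_1\cup E_2$ in $S^3$ is
$$N=(T^2\times I)\cup h_1\cup h_2,$$
with one 1-handle attached to each boundary torus. Choose a ball $B=D^2\times I\subset T^2\times I$ containing the feet of both handles. Then $H_1(N)$ has a basis $x_1,x_2,y_1,y_2$, where $x_1,x_2$ come from $T^2$, and $y_i$ runs once over $h_i$ and closes up in $B$.

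Let $\alpha$ be an arc from $\partial E_1$ to $\partial E_2$ that runs through $h_1$, then $h_2$, then $h_1$ backwards, then $h_2$ backwards, and otherwise lies in $B$. Put $M=N_\alpha$.

The meridian $m$ of $\alpha$ separates $\Sigma$ into two genus two surfaces $\Sigma_1,\Sigma_2$, each with one boundary curve. In particular $H_1(M)=H_1(N)$. The graded Lie ring of $G=\pi_1M$ is thus free on $x_1,x_2,y_1,y_2$.

**Claim.** No homotopically nontrivial simple closed curve in $\Sigma_1$ or $\Sigma_2$ lies in $\gamma_5G$.

*Proof.* We treat $\Sigma_1$. The argument for $\Sigma_2$ exchanges $y_1$ and $y_2$.

The group $\pi_1\Sigma_1$ is free on loops $x_1,x_2,y_1,d$, where $d$ bounds the cocore of $h_1$ and $m=[x_1,x_2][y_1,d]$. The arc $\alpha$ meets this cocore twice, with opposite signs. The subarc between the two intersections closes up to a loop homologous to $\pm y_2$.

So $d$ is conjugate in $G$ to $[q,m]^{\pm1}$ for some $q$ homologous to $\pm y_2$. Since $m\in\gamma_2G$, it follows that $d\in\gamma_3G$, with class
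$$\xi=\pm[y_2,[x_1,x_2]].$$

Let $F'$ be the free group on $x_1,x_2,y_1$. Its graded Lie ring embeds in that of $G$ as the part not involving $y_2$. Write any $c\in\pi_1\Sigma_1$ as
$$c=w\prod_tw_td^{\varepsilon_t}w_t^{-1},\qquad w,w_t\in F',\quad\varepsilon_t=\pm1.$$
Put $\nu=\sum\varepsilon_t$ and $e=\sum\varepsilon_t[w_t]\in H_1(F')$.

Suppose that $c\in\gamma_5G$. Then $w\in\gamma_3F'$, and in degree three we have $[w]+\nu\xi=0$. Comparing degrees in $y_2$ gives $\nu=0$ and $w\in\gamma_4F'$. In degree four we then have $[w]+[e,\xi]=0$. The same comparison gives $[e,\xi]=0$, and so $e=0$.

The conditions $\nu=0$, $e=0$ and $w\in\gamma_3F'$ imply that $c\in\gamma_3\pi_1\Sigma_1$. No nontrivial simple closed curve lies in this subgroup. A nonseparating curve is nonzero in homology. A separating curve bounds a subsurface of positive genus, and its class in $\gamma_2/\gamma_3=\Lambda^2H_1(\Sigma_1)$ is, up to sign, the nonzero symplectic element of that subsurface. ∎

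**Conclusion.** Suppose that surgery on a link of depth 3 turns $M$ into a handlebody $V$ and $S^3$ into $S^3$. In the new sphere, the exterior $N'$ of $E_1\cup E_2$ is $V$ with a 2-handle attached along $m$. The surface $\partial N'$ compresses in $S^3$ but not in $E_1\cup E_2$, so it compresses in $N'$.

Jaco's handle addition theorem [J] says that if $V$ has compressible boundary and $\partial V\setminus m$ is incompressible, then attaching a 2-handle along $m$ gives a manifold with incompressible boundary. Hence $\partial V\setminus m$ compresses in $V$.

Some nontrivial simple closed curve in $\Sigma_1$ or $\Sigma_2$ therefore bounds a disc in $V$. By Lemma 4 it lies in $\gamma_5G$, contradicting the claim. ∎

By B(1), this manifold has a 4-link after re-embedding. So the attainable depth depends on the embedding and not only on $M$.
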